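\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mm}{\mathsf{m}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\AVR}{\mathsf{AVR}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\Lip}{\mathrm{Lip}_0}

\begin{document}

\title[Sharp Sobolev-type inequalities under measure contraction]
{Sobolev-type inequalities under the measure contraction property:
optimal constants and their model space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\dd,\mm)$ be an essentially non-branching metric measure space
with the measure contraction property $\MCP(0,N)$ and positive asymptotic
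volume ratio. We establish on $X$ the sharp Sobolev, Gagliardo-Nirenberg,
$L^p$-logarithmic Sobolev and Faber-Krahn inequalities for all $p>1$ and
all admissible exponents. In each case the optimal constant is that of a
single space, the half-line with density $\max\{1,x\}^{N-1}$. The
logarithmic case solves a problem raised by Balogh, Krist\'aly and
Tripaldi (J. Funct. Anal., 2024). In contrast with the $\CD(0,N)$ theory,
symmetrization based on the sharp isoperimetric inequality never gives the
optimal constant; for the $L^2$-logarithmic Sobolev inequality it loses a
factor tending to $\pi^2$ as $N\to\infty$. The optimal Sobolev constant is
computed explicitly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On spaces with non-negative Ricci curvature, the best constants in
Sobolev-type inequalities are governed by the volume of large balls. This
is well understood under the curvature-dimension condition $\CD(0,N)$.
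Here we work under the weaker measure contraction property $\MCP(0,N)$ of
Ohta \cite{Ohta} and Sturm \cite{Sturm}, and our aim is to
\begin{itemize}
\item[(a)] prove the \emph{sharp} Gagliardo-Nirenberg inequalities and
their limit cases, by identifying the worst space in this class;
\item[(b)] \emph{evaluate} the optimal constants and compare them with
those known before.
\end{itemize}
The earlier results are collected in \S\ref{s11}, and ours are stated in
\S\ref{s12}.

\subsection{Known inequalities on spaces with Euclidean volume growth}
\label{s11}
Fix real numbers $N>1$ and $p>1$. Let $p'=\frac p{p-1}$,
$\omega_N=\pi^{N/2}/\Gamma(\frac N2+1)$, and $p^\star=\frac{Np}{N-p}$ when
$p<N$. On an $\MCP(0,N)$ space $(X,\dd,\mm)$ the \emph{asymptotic volume
ratio}
$$
\AVR=\lim_{R\to\infty}\frac{\mm(B_{x_0}(R))}{\omega_NR^N}
$$
exists and does not depend on $x_0$. We write $\Lip(X)$ for the compactly
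supported Lipschitz functions and $|\nabla u|$ for the local Lipschitz
constant of $u$.

All our inequalities can be written in one form. We call a pair $(q,s)$
\emph{admissible} if
$$
0<q<\infty,\qquad 0\le s\le 1,\qquad
\kappa:=\frac1q-\frac1p+\frac1N\ge0 .
$$
For $u\in\Lip(X)\setminus\{0\}$ put $f=|u|^q/\|u\|_q^q$, and let
$V_{q,s}(u)$ be the exponential of the R\'enyi entropy of $f$ of order $s$:
$$
V_{q,s}(u)=
\begin{cases}
\mm(\{f>0\}), & s=0,\\[1mm]
\big(\int_X f^s\,d\mm\big)^{\frac1{1-s}}, & 0<s<1,\\[1mm]
\exp\big(-\int_X f\log f\,d\mm\big), & s=1.
\end{cases}
$$
We look for the best upper bound of the quotient
$$
Q_{q,s}(u;\mm)=\frac{\|u\|_q}{\|\nabla u\|_p\,V_{q,s}(u)^\kappa}.
$$
Such a bound is a Gagliardo-Nirenberg inequality if $0<s<1$, the Sobolev
inequality if $q=p^\star$, the $L^p$-logarithmic Sobolev inequality if
$(q,s)=(p,1)$, and a Faber-Krahn inequality if $s=0$. When $q=p^\star$ the
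index $s$ plays no role, and we drop it.

Two one-dimensional spaces will serve for comparison. For $z\ge0$ set
$$
h_z(x)=\max\{x,z\}^{N-1},\qquad \mm_z=N\omega_Nh_z(x)\,dx
\quad\text{on }[0,\infty),
$$
and define
\begin{equation}\label{constants}
\mathcal C_{q,s}=\sup_u Q_{q,s}(u;\mm_0),\qquad
\mathcal K_{q,s}=\sup_u Q_{q,s}(u;\mm_1),
\end{equation}
where $u\in\Lip([0,\infty))\setminus\{0\}$, with no condition at the
origin. The cone $\mm_0$ satisfies $\CD(0,N)$, while $\mm_1$ satisfies
only $\MCP(0,N)$. Both have $\AVR=1$ and satisfy an $N$-dimensional
isoperimetric inequality, so the constants in \eqref{constants} are
finite; see \cite{BCLS}.

Sharp isoperimetric inequalities involving $\AVR$ were proved by Brendle
\cite{Brendle} on manifolds and by Balogh and Krist\'aly \cite{BK} on
$\CD(0,N)$ spaces. Through symmetrization they lead to the following
statement.

\medskip
\noindent{\bf Theorem A.} [see \cite{BK,NV,BKT}] {\it On a $\CD(0,N)$ space
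with $\AVR>0$ one has $Q_{p,1}\le\mathcal C_{p,1}\AVR^{-1/N}$ and, if
$p<N$, $Q_{p^\star}\le\mathcal C_{p^\star}\AVR^{-1/N}$. Moreover,
\begin{equation}\label{LpN}
\mathcal C_{p,1}^{\,p}=\frac pN\Big(\frac{p-1}e\Big)^{p-1}
\Big(\omega_N\Gamma\big(\tfrac N{p'}+1\big)\Big)^{-\frac pN}.
\end{equation}
On the cone, $\mathcal C_{p,1}$ is the quotient of $e^{-x^{p'}/p}$, and
$\mathcal C_{p^\star}$ is the quotient of the function
$(1+x^{p'})^{1-N/p}$ of Bliss} \cite{Bliss}.
\medskip

For Gagliardo-Nirenberg inequalities on $\CD(0,N)$ spaces we refer to
Krist\'aly \cite{Kri}. Under measure contraction, Cavalletti and Manini
solved the isoperimetric problem, which corresponds to $p=1$.

\medskip
\noindent{\bf Theorem B.} [see \cite{CMa}] {\it If $(X,\dd,\mm)$ is an
essentially non-branching $\MCP(0,N)$ space with $\AVR>0$, then the outer
Minkowski content of every Borel set $E$ of finite measure satisfies
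$$
\mm^+(E)\ge(N\omega_N\AVR)^{\frac1N}\mm(E)^{1-\frac1N}.
$$
The space $([0,\infty),|\cdot|,\mm_1)$ belongs to this class, and equality
holds there for $E=[0,1]$.}
\medskip

This isoperimetric constant is smaller than the $\CD(0,N)$ one by the
factor $N^{1-1/N}$. Symmetrization therefore yields
\begin{equation}\label{old}
Q_{q,s}\le N^{1-\frac1N}\,\mathcal C_{q,s}\,\AVR^{-\frac1N},
\end{equation}
which is, to our knowledge, the best bound available so far. Balogh,
Krist\'aly and Tripaldi \cite[\S6]{BKT} raised the problem of the sharp
logarithmic Sobolev inequality on $\MCP(0,N)$ spaces, pointing to Theorem B
and its one-dimensional model. The difficulty is that $\mm_1$ is extremal
in Theorem B for just one volume, whereas a function has level sets of many
volumes.

\subsection{Statement of main results}\label{s12}

\subsubsection{Sharp inequalities}
Our first result says that $\mm_1$ is nevertheless the worst space for the
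entire family.

\begin{theorem}\label{main}{\rm [Sharp inequalities under $\MCP(0,N)$]}
Let $N>1$, $p>1$, and let $(q,s)$ be admissible. If $(X,\dd,\mm)$ is an
essentially non-branching $\MCP(0,N)$ space with $\AVR>0$, then
\begin{equation}\label{mainineq}
Q_{q,s}(u;\mm)\le\mathcal K_{q,s}\,\AVR^{-\frac1N},\qquad
\forall u\in\Lip(X)\setminus\{0\}.
\end{equation}
For every prescribed value of $\AVR$, the constant is optimal in this
class of spaces.
\end{theorem}

In the customary notation this reads as follows.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, the following sharp
inequalities hold for $u\in\Lip(X)$.
\begin{itemize}
\item[(i)] If $0<r<q$, $\vartheta\in(0,1]$ and
$\frac1q=\vartheta(\frac1p-\frac1N)+\frac{1-\vartheta}r$, then
$$
\|u\|_q\le\mathcal K_{q,r/q}^{\vartheta}\,\AVR^{-\frac\vartheta N}
\|\nabla u\|_p^\vartheta\|u\|_r^{1-\vartheta}.
$$
\item[(ii)] If $\|u\|_p=1$, then
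$$
\int_X|u|^p\log|u|^p\,d\mm\le\frac Np
\log\Big(\mathcal K_{p,1}^{\,p}\,\AVR^{-\frac pN}\|\nabla u\|_p^p\Big).
$$
\item[(iii)] If $q>0$ and $\kappa\ge0$, then
$$
\|u\|_q\le\mathcal K_{q,0}\,\AVR^{-\frac1N}\|\nabla u\|_p\,
\mm(\{u\ne0\})^\kappa .
$$
\end{itemize}
\end{corollary}

\subsubsection{The size of the optimal constants}
In the Sobolev case the variational problem in \eqref{constants} can be
solved.

\begin{theorem}\label{sob}{\rm [The Sobolev constant]}
Let $1<p<N$. The equation
\begin{equation}\label{tau}
\int_\tau^1(1-t^{p^\star})^{-\frac1p}\,dt
=\frac{N-p}{p-1}\,\tau\,(1-\tau^{p^\star})^{\frac1{p'}}
\end{equation}
has exactly one root $\tau\in(0,1)$. With $\eta=\tau^{p^\star}$ and
$$
I=\frac1p\,\eta^{\frac Np-1}(1-\eta)^{\frac N{p'}}
+\frac1{p'}\int_0^\eta t^{\frac Np-1}(1-t)^{\frac N{p'}-1}\,dt,
$$
one has
$$
\mathcal K_{p^\star}=\frac{p-1}{N-p}\Big(\frac{p'}{p^\star}\Big)^{\frac1p}
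(N\omega_NI)^{-\frac1N}.
$$
\end{theorem}

\begin{theorem}\label{comp}{\rm [Comparison with the earlier constants]}
Let $N>1$ and $p>1$.
\begin{itemize}
\item[(i)] For every admissible pair,
$\ \mathcal C_{q,s}\le\mathcal K_{q,s}<N^{1-1/N}\mathcal C_{q,s}$.
\item[(ii)] One has $\mathcal C_{p,1}<\mathcal K_{p,1}$ and, if $p<N$,
$\mathcal C_{p^\star}<\mathcal K_{p^\star}$.
\item[(iii)] For fixed $p$,
\begin{align*}
\lim_{N\to\infty}(N\omega_N)^{\frac pN}\mathcal K_{p,1}^{\,p}
&=\frac1{p-1}\Big(\frac{p\sin(\pi/p)}\pi\Big)^p,\\
\lim_{N\to\infty}
\Big(\frac{N^{1-1/N}\mathcal C_{p,1}}{\mathcal K_{p,1}}\Big)^p
&=(p-1)\Big(\frac\pi{\sin(\pi/p)}\Big)^p .
\end{align*}
\end{itemize}
\end{theorem}

\begin{remark}\rm
(a) Thus \eqref{old} is never sharp, and Theorem A does not extend to
$\MCP(0,N)$ spaces. For $N=3$ and $p=2$, Theorem \ref{sob} gives
$\tau\approx0.614$ and $\mathcal K_{6}\approx1.21\,\mathcal C_6$, against
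the factor $3^{2/3}\approx2.08$ in \eqref{old}.

(b) We reduce Theorem \ref{main} to dimension one by localization, due in
curved spaces to Klartag \cite{Klartag} and to Cavalletti and Mondino
\cite{CMo}. The idea of localizing against a large ball is taken from
Cavalletti and Manini \cite{CMa}. The new point is the one-dimensional
problem. We optimize the function and the density together, and a
Pohozaev-type identity shows that the optimal density switches only once
from being constant to growing like $x^{N-1}$. For Poincar\'e inequalities
under a diameter bound, the extremal $\MCP$ densities were found by Han and
Milman \cite{HM} and Han \cite{Han}.

(c) We have no closed formula for $\mathcal K_{p,1}$; it is determined by
the one-dimensional problem \eqref{constants}. As in Theorem B, optimality
refers to the whole class of spaces, and a given space may have a smaller
best constant. Nothing is claimed for the Heisenberg groups, whose
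asymptotic volume ratio vanishes for the relevant $N$.
\end{remark}

\noindent{\bf Notations.} We write $\|u\|_q=(\int|u|^q)^{1/q}$ for all
$q>0$, the measure being clear from the context. Since
$|\nabla|u||\le|\nabla u|$, we consider only non-negative functions. We use
repeatedly the scaling rules
\begin{equation}\label{scaling}
Q_{q,s}(u;\lambda\mm)=\lambda^{-\frac1N}Q_{q,s}(u;\mm),\qquad
Q_{q,s}(u(\cdot/z);\mm_z)=Q_{q,s}(u;\mm_1),
\end{equation}
valid for $\lambda,z>0$.

\section{Sharp inequalities via one-dimensional optimization}

Throughout, $(X,\dd)$ is complete and separable, and $\mm$ is a Radon
measure with full support. The property $\MCP(0,N)$ requires that for every
$o\in X$ and every bounded Borel set $A$ with $0<\mm(A)<\infty$ there is an
optimal geodesic plan from $\mm|_A/\mm(A)$ to $\delta_o$ whose marginals
$\mu_t$ satisfy $(1-t)^N\mm(A)\mu_t\le\mm$. Such a space is proper and
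geodesic. It is \emph{essentially non-branching} if optimal geodesic plans
between absolutely continuous measures are concentrated on non-branching
sets of geodesics. These hypotheses enter through the following result.

\begin{theorem}\label{loc}{\rm (see \cite{CMo}, and \cite[\S2]{HM},
\cite[\S2]{CMa} for this formulation)}
Let $(X,\dd,\mm)$ be an essentially non-branching $\MCP(0,N)$ space, and
let $g\in L^1(\mm)$ have bounded support and zero integral. Then there are a
measurable set $\mathcal T$, with $g=0$ a.e. outside $\mathcal T$, and a
disintegration $\mm|_{\mathcal T}=\int\mm_\alpha\,d\mathfrak q(\alpha)$
such that for $\mathfrak q$-a.e. $\alpha$:
\begin{itemize}
\item[(i)] $\int g\,d\mm_\alpha=0$;
\item[(ii)] $\mm_\alpha$ is carried by an isometric copy of a closed
interval $I_\alpha\subset\mathbb R$, and its density $k_\alpha$ satisfies
\begin{equation}\label{density}
\Big(\frac{t_1-t'}{t_1-t}\Big)^{N-1}\le\frac{k_\alpha(t')}{k_\alpha(t)}
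\le\Big(\frac{t'-t_0}{t-t_0}\Big)^{N-1}
\end{equation}
for all $t_0<t<t'<t_1$ in $I_\alpha$.
\end{itemize}
\end{theorem}

We need two elementary facts.

\begin{lemma}\label{mono}
For $u\in\Lip(X)\setminus\{0\}$, the map $s\mapsto Q_{q,s}(u;\mm)$ is
continuous and non-decreasing on $[0,1]$. If $\tilde q>q$ and
$\frac1{\tilde q}\ge\frac1p-\frac1N$, then
$Q_{q,1}(u;\mm)\le Q_{\tilde q,q/\tilde q}(u;\mm)$.
\end{lemma}

\begin{proof}
By H\"older's inequality, $\varphi(t)=\log\|u\|_{1/t}$ is convex. For
$0<s<1$, $\log V_{q,s}(u)$ is the slope of its secant through $\frac1q$ and
$\frac1{qs}$, and the cases $s=0,1$ are the limits of this slope. Hence
$\log(\|u\|_qV_{q,s}(u)^{-\kappa})$ is the value of the corresponding line
at $\frac1p-\frac1N\le\frac1q$. All the lines to be compared pass through
$(\frac1q,\varphi(\frac1q))$, so both claims follow from the ordering of
their slopes.
\end{proof}

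\begin{lemma}\label{rearr}
Let $h>0$ be continuous and non-decreasing on $[0,L]$, and let $u\ge0$ be
Lipschitz with $u(L)=0$. Then the non-increasing rearrangement $u^*$ of $u$
with respect to $h\,dx$ is Lipschitz, and
$\int|(u^*)'|^ph\le\int|u'|^ph$.
\end{lemma}

\begin{proof}
By approximation and lower semicontinuity, we may assume that $u$ is
piecewise affine, with non-zero slopes on $\{u>0\}$. For a generic level
$t$, let $\xi_t$ be the largest solution of $u=t$, and let $u^*(x_t)=t$.
Then $x_t\le\xi_t$. Differentiating the distribution function gives
$$
\frac{h(x_t)}{|(u^*)'(x_t)|}=\sum_{u(x)=t}\frac{h(x)}{|u'(x)|}
\ge\frac{h(\xi_t)}{|u'(\xi_t)|},
$$
so $|(u^*)'(x_t)|\le|u'(\xi_t)|$. It remains to integrate
$h(x_t)|(u^*)'(x_t)|^{p-1}\le h(\xi_t)|u'(\xi_t)|^{p-1}$ in $t$.
\end{proof}

In \S\ref{s21} and \S\ref{s22} we assume that $0<s<1$, and we set
\begin{equation}\label{exponents}
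r=qs,\qquad\gamma=\frac\kappa{1-s}\ge0,\qquad\beta=\frac1q+s\gamma,
\qquad\text{so that}\quad\beta+\frac1N=\gamma+\frac1p .
\end{equation}
Then
$$
Q_{q,s}=\frac{B^\beta}{A^{1/p}\,C^\gamma},\qquad\text{where}\quad
A=\int|\nabla u|^p,\quad B=\int u^q,\quad C=\int u^r .
$$

\subsection{The extremal density}\label{s21}
Let $\mathcal H_L$ be the set of functions $h:(0,L]\to(0,\infty)$ such that
$h$ is non-decreasing and $h(x)/x^{N-1}$ is non-increasing. Equivalently,
$h$ is locally Lipschitz and $a(x):=xh'(x)/h(x)$ lies in $[0,N-1]$ a.e.

\begin{proposition}\label{oneD}
Let $(q,s)$ be admissible with $0<s<1$, and let $h\in\mathcal H_L$. Every
Lipschitz function $u\ge0$ on $[0,L]$ with $u(L)=0$ and $u\not\equiv0$
satisfies
$$
Q_{q,s}(u;h\,dx)\le\mathcal K_{q,s}
\Big(\frac{h(L)}{N\omega_NL^{N-1}}\Big)^{-\frac1N}.
$$
\end{proposition}

\begin{proof}
By \eqref{scaling} we may assume that $h(L)=L^{N-1}$. Since
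$h(\max\{x,\varepsilon\})\to h(x)$ uniformly as $\varepsilon\to0$, we may
also assume that $h$ is constant on $[0,\varepsilon]$ for some
$\varepsilon\in(0,L)$. We are thus dealing with the densities
\begin{equation}\label{control}
h(x)=L^{N-1}\exp\Big(-\int_x^L\frac{a(y)}y\,dy\Big),\qquad
0\le a\le N-1,\quad a=0\text{ on }[0,\varepsilon].
\end{equation}
We maximize $Q=Q_{q,s}$ jointly over these $h$ and over all non-zero
$u\in W^{1,p}(0,L)$ with $u\ge0$ and $u(L)=0$. It suffices to find a
maximizer with $h=h_z$ for some $z>0$. Indeed, by \eqref{scaling} and the
density of Lipschitz functions, the maximum is then at most
$(N\omega_N)^{1/N}\mathcal K_{q,s}$.

\smallskip
{\sc Step 1} (\emph{Existence of a maximizer}). The densities
\eqref{control} form a compact subset of $C([0,L])$, and they are bounded
below by $\varepsilon^{N-1}$. By Lemma \ref{rearr} there is a maximizing
sequence $(h^j,u_j)$ with $u_j$ non-increasing and $A=1$.

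Let $(h,u)$ be one of these pairs, $M=u(0)$ and $V=V_{q,s}(u)$. The
positive constants $c_i$ below do not depend on $j$. H\"older's inequality
gives $u\ge M/2$ on $[0,c_1M^{p'}]$, so $B\ge c_2M^{q+p'}$. Since
$C\ge M^{r-q}B$, we get $V\ge B/M^q\ge c_2M^{p'}$. Therefore
$$
Q=B^{\frac1q}V^{-\kappa}\le MV^{\frac1q-\kappa}\le c_3V^{1-\frac1N}.
$$
Along the maximizing sequence, $V$ is thus bounded away from zero, and so
is $B^{1/q}=QV^\kappa$. A subsequence of $(h^j,u_j)$ converges uniformly to
a pair $(h,u)$ with $u\not\equiv0$. By lower semicontinuity of $A$, this
pair is a maximizer. The function $u$ is non-increasing, and we normalize
it by $A=1$. Let $\ell\in(0,L]$ be its first zero.

\smallskip
{\sc Step 2} (\emph{Variation of the function}). Set
$$
F(t)=bt^q-ct^r,\qquad b=\frac\beta B>0,\quad c=\frac\gamma C\ge0,
\qquad\mathcal L=\frac1p|u'|^p-F(u).
$$
At the maximizer, the first variation of $-\log Q$ equals that of
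$\int\mathcal L\,h\,dx$ with $b$ and $c$ frozen. Variations of $u$
supported in $[0,\ell)$ give
\begin{equation}\label{EL}
W(x):=h|u'|^{p-1}=\int_0^xF'(u)\,h\,dy,\qquad0\le x<\ell .
\end{equation}
Hence $u\in C^1([0,\ell))$, and both $\mathcal L$ and
$$
E:=\frac1{p'}|u'|^p+F(u)=|u'|^p-\mathcal L
$$
are locally Lipschitz on $[0,\ell)$. Writing $|u'|^p=(W/h)^{p'}$, we find
that a.e.
\begin{equation}\label{EL'}
E'=-\frac ax|u'|^p,\qquad
\mathcal L'=\frac{|u'|}{p-1}\Big(pF'(u)-\frac ax|u'|^{p-1}\Big).
\end{equation}
It follows that $(xhE)'=h|u'|^p-(1+a)h\mathcal L$, while
$(Wu)'=h\,uF'(u)-h|u'|^p$. For a constant $\sigma>0$ put
$\Psi_\sigma=xhE-\frac N\sigma Wu$. We obtain the Pohozaev-type identity
\begin{equation}\label{poho}
\Psi_\sigma'=\Big(1-\frac Np+\frac N\sigma\Big)h|u'|^p
+\frac N\sigma h\big(\sigma F(u)-uF'(u)\big)+(N-1-a)h\mathcal L .
\end{equation}

\smallskip
{\sc Step 3} (\emph{Variation of the density}). Let
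$\Phi(x)=\int_0^x\mathcal L\,h\,dy$. By \eqref{exponents},
\begin{equation}\label{Phiend}
\Phi(x)=\frac1p-\beta+\gamma=\frac1N>0\qquad\text{for }\ell\le x\le L .
\end{equation}
If $\tilde a$ is any other function allowed in \eqref{control}, then so is
$a+t(\tilde a-a)$ for $t\in[0,1]$. Differentiating $-\log Q$ at $t=0$ and
using Fubini's theorem, we get
$\int_\varepsilon^L(\tilde a-a)\Phi\,\frac{dy}y\le0$. Consequently, a.e. on
$(\varepsilon,L)$,
\begin{equation}\label{bang}
a=0\ \text{ where }\Phi<0,\qquad a=N-1\ \text{ where }\Phi>0 .
\end{equation}
If $\ell\le\varepsilon$, then \eqref{Phiend} and \eqref{bang} give
$h=h_\varepsilon$, and we are done. From now on let $\ell>\varepsilon$.

Put $\Phi^-=\min\{\Phi,0\}$. Since $\Phi'=0$ a.e. on $\{\Phi=0\}$, the last
term in \eqref{poho} is a derivative:
\begin{equation}\label{exact}
(N-1-a)h\mathcal L=
\begin{cases}
(N-1)\Phi' & \text{on }(0,\varepsilon),\\
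(N-1)(\Phi^-)' & \text{a.e. on }(\varepsilon,\ell).
\end{cases}
\end{equation}
We also have
\begin{equation}\label{end}
E>0\ \text{ on }[0,\ell),\qquad\liminf_{x\to\ell}Wu=0 .
\end{equation}
Indeed, $E\ge F(u)$ and $F(u)\to0$ at $\ell$, so
$E(x)\ge\int_x^\ell a|u'|^p\frac{dy}y$. This integral is positive, because
$a=N-1$ near $\ell$ and $u$ is not constant there. If $Wu\ge\delta>0$ near
$\ell$, then $h|u'|^p\ge-\delta(\log u)'$ would not be integrable,
contrary to $A=1$.

\smallskip
{\sc Step 4} (\emph{Zeros of $\mathcal L$}). We claim that
\emph{if $y\in[\varepsilon,\ell)$, $\Phi(y)\ge0$ and $\mathcal L(y)=0$,
then $\mathcal L$ is strictly increasing near $y$.}

At such a point, $|u'|^p=pF(u)=E>0$. We choose
$$
\sigma=\frac{u(y)F'(u(y))}{F(u(y))}
=q+\frac{(q-r)\,c\,u(y)^r}{F(u(y))}\ge q .
$$
In the expression
$$
\sigma F(t)-tF'(t)=t^r\big[(\sigma-q)bt^{q-r}-(\sigma-r)c\big],
$$
the bracket is non-decreasing in $t$ and vanishes at $t=u(y)$. The second
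term in \eqref{poho} is therefore non-negative on $(0,y)$ and non-positive
on $(y,\ell)$. The sign of the first term decides on which side we
integrate.

If $1-\frac Np+\frac N\sigma\ge0$, we integrate \eqref{poho} over $(0,y)$.
By \eqref{exact} and $\Psi_\sigma(0)=\Phi^-(y)=0$,
$$
\Psi_\sigma(y)\ge(N-1)\big(\Phi(\varepsilon)-\Phi^-(\varepsilon)\big)\ge0 .
$$
If $1-\frac Np+\frac N\sigma<0$, we integrate over $(y,x)$, where $x$ is so
close to $\ell$ that $\Phi^-(x)=0$. This gives
$$
\Psi_\sigma(y)\ge\Psi_\sigma(x)\ge-\frac N\sigma W(x)u(x),
$$
and \eqref{end} again yields $\Psi_\sigma(y)\ge0$.

At $y$ we have $E=pF(u)$ and $\sigma F(u)=uF'(u)$, so the inequality
$\Psi_\sigma(y)\ge0$ means that
$$
pF'(u(y))\ge\frac Ny|u'(y)|^{p-1}>\frac{N-1}y|u'(y)|^{p-1}.
$$
Since $a\le N-1$ and $u$ is $C^1$, \eqref{EL'} shows that $\mathcal L'>0$
a.e. near $y$. This proves the claim.

\smallskip
{\sc Step 5} (\emph{There is only one switch}). Let
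$z=\min\{x\ge\varepsilon:\Phi(x)\ge0\}$; by \eqref{Phiend}, $z<\ell$. We
first check that $\mathcal L(z)\ge0$. This is clear if $z>\varepsilon$,
since $\Phi<0$ on $[\varepsilon,z)$. Suppose that $z=\varepsilon$. On
$[0,\varepsilon]$ the function $E$ is a positive constant, and
$(p-1)\mathcal L=E-pF(u)$. Now $F$ is increasing on the half-line where it
is positive, and $u$ is non-increasing. Hence $\mathcal L(\varepsilon)<0$
would imply $\mathcal L<0$ on $[0,\varepsilon]$, contradicting
$\Phi(\varepsilon)\ge0$.

By continuity or by Step 4, $\mathcal L>0$ immediately to the right of $z$.
If $\mathcal L$ had a first zero $y\in(z,\ell)$, then $\Phi(y)>0$, and Step
4 would force $\mathcal L<0$ just to the left of $y$, which is absurd. Thus
$\Phi>0$ on $(z,L]$. By \eqref{bang}, $a=0$ on $(0,z)$ and $a=N-1$ on
$(z,L)$; that is, $h=h_z$.
\end{proof}

\subsection{Case $0<s<1$: Gagliardo-Nirenberg and Sobolev inequalities}
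\label{s22}
We turn to the proof of Theorem \ref{main}. The optimality assertion holds
for every $s\in[0,1]$: the space $([0,\infty),|\cdot|,\lambda\mm_1)$ is in
our class and has $\AVR=\lambda$, and its best constant is
$\lambda^{-1/N}\mathcal K_{q,s}$ by \eqref{scaling}.

To prove \eqref{mainineq} for $0<s<1$, write $B_R=B_{x_0}(R)$, and fix
$u\ge0$ in $\Lip(X)$ with $\|u\|_q=1$ and support in $B_\rho$. Below, $R$
is large, and $o(1)$ denotes quantities tending to zero as $R\to\infty$,
uniformly in $\alpha$.

\smallskip
{\sc Step 1} (\emph{Localization}). Apply Theorem \ref{loc} to
$g=u^q-\mathbf 1_{B_R}/\mm(B_R)$. Then
$$
w_\alpha:=\int u^q\,d\mm_\alpha=\frac{\mm_\alpha(B_R)}{\mm(B_R)} .
$$
Let $G=\{\alpha:\mm_\alpha(B_R\setminus B_{\sqrt R})>0\}$. Since $g\ne0$ on
$B_R\setminus B_{\sqrt R}$, this annulus lies in $\mathcal T$ up to a null
set. As $\AVR>0$, we get
\begin{equation}\label{mass}
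\int_Gw_\alpha\,d\mathfrak q\ge1-\frac{\mm(B_{\sqrt R})}{\mm(B_R)}=1-o(1).
\end{equation}

\smallskip
{\sc Step 2} (\emph{A lower bound for the densities}). Let $\alpha\in G$.
Since $w_\alpha>0$, we can place the origin of $I_\alpha$ at a point where
$u>0$. Then $u(t)=0$ for $|t|\ge2\rho$, and the points of $B_R$ have
parameters in
$$
[-t_-,t_+]:=I_\alpha\cap[-R-\rho,R+\rho].
$$
We orient $I_\alpha$ so that $t_-\le t_+$. By the definition of $G$,
$t_+\ge\sqrt R-\rho$. Put
$$
d=\min\{t_-,2\rho\},\quad x=t+d,\quad k(x)=k_\alpha(t),\quad
D=t_++d,\quad\Lambda=4\rho .
$$
On $I_\alpha$, the function $u$ vanishes unless $0\le x<\Lambda$. By
\eqref{density}, $k(x)\le k(\Lambda)(x/\Lambda)^{N-1}$ for $\Lambda<x<D$,
while
$$
k(x)\le k(\Lambda)\Big(\frac{2t_+}{t_+-\Lambda}\Big)^{N-1}
\le4^{N-1}k(\Lambda)\qquad\text{for }d-t_-<x<\Lambda .
$$
Therefore
$$
\mm_\alpha(B_R)\le k(\Lambda)
\Big[\frac{(R+3\rho)^N}{N\Lambda^{N-1}}+4^{N-1}(R+5\rho)\Big].
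$$
Since $N>1$, this gives
\begin{equation}\label{lower}
\frac{k(\Lambda)}{N\omega_N\Lambda^{N-1}}\ge(1-o(1))\,\AVR\,w_\alpha .
\end{equation}

\smallskip
{\sc Step 3} (\emph{The inequality on one interval}). The density $k$ need
not be monotone, and we correct this by a projective change of variable.
For $0<x\le\Lambda$ let
$$
y=\frac{Dx}{D-x},\qquad h(y)=\Big(\frac D{D-x}\Big)^{N-1}k(x),\qquad
L=\frac{D\Lambda}{D-\Lambda}.
$$
The first inequality in \eqref{density} says that $h$ is non-decreasing.
The second says that $h(y)/y^{N-1}=k(x)/x^{N-1}$ is non-increasing. So
$h\in\mathcal H_L$. Moreover, $dy/dx$ and $h(y)/k(x)$ are both $1+o(1)$,
because $D\ge\sqrt R-\rho$.

Let $A_\alpha=\int|\nabla u|^p\,d\mm_\alpha$ and
$C_\alpha=\int u^r\,d\mm_\alpha$. Since $|du/dx|\le|\nabla u|$, Proposition
\ref{oneD} and \eqref{lower} yield
\begin{equation}\label{needle}
w_\alpha^{\beta+\frac1N}\le(1+o(1))\,\mathcal K_{q,s}\,\AVR^{-\frac1N}
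A_\alpha^{\frac1p}C_\alpha^\gamma .
\end{equation}

\smallskip
{\sc Step 4} (\emph{Integration}). Let $\nu=\beta+\frac1N=\frac1p+\gamma$.
We raise \eqref{needle} to the power $1/\nu$, integrate over $G$, and apply
H\"older's inequality:
$$
\Big(\int_Gw_\alpha\,d\mathfrak q\Big)^\nu\le(1+o(1))\,\mathcal K_{q,s}\,
\AVR^{-\frac1N}\|\nabla u\|_p\Big(\int_Xu^r\,d\mm\Big)^\gamma .
$$
By \eqref{mass}, letting $R\to\infty$ proves \eqref{mainineq}. \qed

\subsection{Limit case I ($s=1$): logarithmic Sobolev inequalities}
By Lemma \ref{mono}, $\mathcal K_{q,s}\le\mathcal K_{q,1}$ for $s<1$.
The same lemma and \S\ref{s22} give
$$
Q_{q,1}(u;\mm)=\lim_{s\to1}Q_{q,s}(u;\mm)
\le\mathcal K_{q,1}\,\AVR^{-\frac1N},
$$
which is \eqref{mainineq} for $s=1$. \qed

\subsection{Limit case II ($s=0$): Faber-Krahn inequalities}
Since $Q_{q,0}\le Q_{q,s}$, it suffices to show that
$\limsup_{s\to0}\mathcal K_{q,s}\le\mathcal K_{q,0}$. We use a truncation
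in the manner of \cite{BCLS}. Fix $\delta\in(0,1)$ and $s\in(0,\frac12]$.
On the model space $\mm_1$, take $v\ge0$ in $\Lip([0,\infty))$ with
$\|v\|_q=1$. Let $V=V_{q,s}(v)$, so that $\int v^{qs}\,d\mm_1=V^{1-s}$. For
$t=(\delta/V)^{1/q}$ we have
$$
\mm_1(\{v>t\})\le t^{-qs}V^{1-s}=\delta^{-s}V,\qquad
\|\min\{v,t\}\|_q^q\le t^{q(1-s)}V^{1-s}\le\sqrt\delta .
$$
Since $\|\cdot\|_q^{\min\{q,1\}}$ is subadditive,
$\|(v-t)_+\|_q\ge c_\delta$, where $c_\delta>0$ depends only on $q$ and
$\delta$, and $c_\delta\to1$ as $\delta\to0$. The definition of
$\mathcal K_{q,0}$, applied to $(v-t)_+$, gives
$c_\delta\le\mathcal K_{q,0}\|v'\|_p(\delta^{-s}V)^\kappa$. Thus
$$
\mathcal K_{q,s}\le c_\delta^{-1}\delta^{-s\kappa}\mathcal K_{q,0}.
$$
Letting first $s\to0$ and then $\delta\to0$ completes the proof of Theorem
\ref{main}. \qed

\section{Evaluation of the optimal constants}

\subsection{Comparison with the cone}
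\begin{proof}[Proof of Theorem \ref{comp} {\rm(i)}]
By \eqref{scaling}, $Q_{q,s}(u;\mm_z)\le\mathcal K_{q,s}$ for all $z>0$.
Letting $z\to0$ gives $\mathcal C_{q,s}\le\mathcal K_{q,s}$.

The map $\varrho(x)=(N\int_0^xh_1)^{1/N}$ pushes $\mm_1$ forward to
$\mm_0$, and
$$
\varrho'(x)=
\begin{cases}
(Nx)^{\frac1N-1}, & 0<x\le1,\\
\big(1+(N-1)x^{-N}\big)^{\frac1N-1}, & x\ge1 .
\end{cases}
$$
This derivative decreases strictly on $(0,1]$ and increases strictly on
$[1,\infty)$, with minimum $N^{1/N-1}$. If $u=v\circ\varrho$, then $u$ and
$v$ are equimeasurable and $u'=(v'\circ\varrho)\varrho'$. Hence
$Q_{q,s}(u;\mm_1)\le N^{1-1/N}Q_{q,s}(v;\mm_0)$, and
$\mathcal K_{q,s}\le N^{1-1/N}\mathcal C_{q,s}$.

Suppose that equality holds. By Lemma \ref{rearr} we can choose a
maximizing sequence $u_j=v_j\circ\varrho$ of non-increasing functions, with
$\int|v_j'|^p\,d\mm_0=1$. Then
\begin{equation}\label{nonzero}
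Q_{q,s}(v_j;\mm_0)\to\mathcal C_{q,s}>0,
\end{equation}
and the probability measures $|v_j'|^p\mm_0$ concentrate at $\varrho(1)$.
Choose intervals $S_j$ which shrink to $\varrho(1)$ and carry mass tending
to one.

Given $M>1$, define $T_j$ by $T_j(0)=0$, $T_j'=M$ on $S_j$, and $T_j'=1$
elsewhere. Put $\tilde v_j=v_j\circ T_j^{-1}$. We have $T_j(y)/y\to1$
uniformly. Therefore the ratio of the distribution functions of
$\tilde v_j$ and $v_j$ tends to one uniformly, while
$\int|\tilde v_j'|^p\,d\mm_0\to M^{1-p}$. For every admissible pair
$(\tilde q,\tilde s)$ with $\tilde s<1$, it follows that
$$
\limsup_{j\to\infty}Q_{\tilde q,\tilde s}(v_j;\mm_0)
\le M^{-\frac1{p'}}\mathcal C_{\tilde q,\tilde s}.
$$
Since $M$ is arbitrary, $Q_{\tilde q,\tilde s}(v_j;\mm_0)\to0$. This
contradicts \eqref{nonzero} if $s<1$ or $\kappa=0$. If $s=1$ and
$\kappa>0$, we reach the same contradiction by Lemma \ref{mono}, taking
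$\tilde q$ slightly larger than $q$ and $\tilde s=q/\tilde q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp} {\rm(ii)}]
Let $(q,s)=(p,1)$ or $q=p^\star$. Let $U$ be the corresponding extremal
from Theorem A, normalized by $\int U^q\,d\mm_0=1$. By truncation,
$Q_{q,s}(U;\mm_z)\le\mathcal K_{q,s}$. The positive measure $\mm_z-\mm_0$
is supported in $[0,z]$ and has mass $\epsilon=(N-1)\omega_Nz^N$. Since
$U'(0)=0$,
$$
\log Q_{q,s}(U;\mm_z)=\log\mathcal C_{q,s}+c_0U(0)^q\epsilon+o(\epsilon)
\qquad\text{as }z\to0 .
$$
In the Sobolev case $c_0=1/p^\star$. In the logarithmic case
$\int U^p\log U^p\,d\mm_0=\log U(0)^p-\frac N{p'}$, and so
$c_0=\frac1p-\frac1N(1-\frac N{p'})=1-\frac1N$. In both cases $c_0>0$.
\end{proof}

\subsection{The Sobolev constant}
\begin{proof}[Proof of Theorem \ref{sob}]
Write $q=p^\star$ and $\mu=\frac{N-p}{p-1}=\frac{Np'}q$. The left side of
\eqref{tau} minus the right side is positive at $\tau=0$, vanishes at
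$\tau=1$, and has derivative
$\frac{N-1}{p-1}(1-\tau^q)^{-1/p}(p\tau^q-1)$. Hence \eqref{tau} has
exactly one root in $(0,1)$, and $\eta<\frac1p$.

\smallskip
{\sc Step 1} (\emph{An extremal exists}). Let $u_j$ be a maximizing
sequence for $\mathcal K_q$ consisting of non-increasing functions, with
$\int|u_j'|^p\,d\mm_1=1$. Along a subsequence, $u_j\to u$ locally
uniformly, and $\int_R^\infty|u_j'|^p\,d\mm_1\to e_R$ for every integer
$R\ge1$. Let $e=\lim_{R\to\infty}e_R$; then $\int|u'|^p\,d\mm_1\le1-e$.

We estimate $\int_R^\infty u_j^q\,d\mm_1$ by applying the Sobolev
inequality of the cone to $\min\{u_j,u_j(R)\}$. Letting $j\to\infty$ and
then $R\to\infty$, we find
$$
\mathcal K_q^q\le\int u^q\,d\mm_1+\mathcal C_q^q\,e^{\frac qp}
\le\mathcal K_q^q(1-e)^{\frac qp}+\mathcal C_q^q\,e^{\frac qp}.
$$
Here the inequality on $\mm_1$ has been extended, by density, to functions
of finite energy which vanish at infinity. Since $q>p$ and
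$\mathcal C_q<\mathcal K_q$, we get $e=0$, and $u$ is an extremal.

\smallskip
{\sc Step 2} (\emph{The matching condition}). After a dilation and
multiplication by a constant, $u(0)=1$ and $u$ solves \eqref{EL} on
$[0,\infty)$ with $F(t)=t^q/p'$ and $h=h_z$ for some $z>0$. In particular,
$u'<0$ and $u>0$ on $(0,\infty)$. Let $A=\int|u'|^ph_z$ and
$B=\int u^qh_z$. Testing the equation with $u$ gives $A=\frac q{p'}B$, so
\begin{equation}\label{KB}
\mathcal K_q=\Big(\frac{p'}q\Big)^{\frac1p}(N\omega_NB)^{-\frac1N}.
\end{equation}

For $\sigma=q$, identity \eqref{poho} reduces to
$\Psi_q'=(N-1-a)h\mathcal L$, so $\Psi_q$ is constant on $[z,\infty)$. At
infinity, $Wu\to\frac q{p'}B-A=0$, and $\liminf xhE=0$ because $hE$ is
integrable. Consequently
\begin{equation}\label{match}
\Psi_q=0\ \text{ on }[z,\infty),\qquad\int_0^z\mathcal L\,dx=0 .
\end{equation}
On $[0,z]$ we have $E=1/p'$, that is, $|u'|^p=1-u^q$. With $\tau=u(z)$,
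this equation and $\Psi_q(z)=0$ give, respectively,
\begin{equation}\label{z}
z=\int_\tau^1(1-t^q)^{-\frac1p}\,dt\qquad\text{and}\qquad
z=\mu\tau(1-\tau^q)^{\frac1{p'}} .
\end{equation}
Thus $\tau$ is the root of \eqref{tau}.

\smallskip
{\sc Step 3} (\emph{Computation of $B$}). On $[0,z]$ we have
$\mathcal L=\frac1p-u^q$. By \eqref{match} and \eqref{z},
$$
\int_0^zu^qh_z\,dx=\frac{z^N}p
=\frac{\mu^N}p\,\eta^{\frac Np-1}(1-\eta)^{\frac N{p'}} .
$$
On $[z,\infty)$ let $w=|u'|^p/(p'E)$, so that $1-w=u^q/(p'E)$ and
$w(z)=1-\eta$. The equation $\Psi_q=0$ reads $x|u'|=\mu wu$. Combined with
$u^q=|u'|^p(1-w)/w$, it gives
$$
x^Nu^q=\mu^Nw^{\frac N{p'}}(1-w)^{\frac Np}.
$$
Moreover, \eqref{EL'} yields $x(\log(1-w))'=-q\mu w+(N-1)p'w=-p'w$. Hence
$xw'=p'w(1-w)$, and $w$ increases to $1$. Substituting $t=1-w$, we obtain
$$
\int_z^\infty u^qx^{N-1}\,dx
=\frac{\mu^N}{p'}\int_0^\eta t^{\frac Np-1}(1-t)^{\frac N{p'}-1}\,dt .
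$$
So $B=\mu^NI$, and \eqref{KB} is the asserted formula.
\end{proof}

\subsection{The logarithmic Sobolev constant in large dimension}
\begin{proof}[Proof of Theorem \ref{comp} {\rm(iii)}]
Let
$$
\zeta=\int_0^1(1-t^p)^{-\frac1p}\,dt=\frac\pi{p\sin(\pi/p)} .
$$
Define $u$ on $[0,1]$ by $\int_{u(x)}^1(1-t^p)^{-1/p}\,dt=\zeta x$, and
extend it by zero. Then $\int_0^1u^p\,dx=\frac1p$ and
$\int_0^1|u'|^p\,dx=\zeta^p/p'$. For $N>p$, Lemma \ref{mono} gives
$Q_{p,0}(u;\mm_1)\le\mathcal K_{p,1}\le\mathcal K_{p^\star}$. By
\eqref{KB}, this means that
\begin{equation}\label{sandwich}
\frac1{(p-1)^{1/p}\,\zeta}\le(N\omega_N)^{\frac1N}\mathcal K_{p,1}
\le\Big(\frac{p'}{p^\star}\Big)^{\frac1p}B^{-\frac1N},
\end{equation}
with $B$ as in the preceding proof.

Let $N\to\infty$, so that $p^\star\downarrow p$. The first formula in
\eqref{z} gives $z\le\zeta$. Since $\eta<\frac1p$, the second one gives
$\tau=O(1/N)$. Hence $\eta=O(N^{-p})$ and, by dominated convergence,
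$z\to\zeta$. For $N\ge p'$, Step 3 shows that
$$
\frac{z^N}p\le B\le z^N\Big(\frac1p
+\frac{(p-1)\,\eta}{N(1-\eta)^{N/p'}}\Big),
$$
and therefore $B^{1/N}\to\zeta$. Both sides of \eqref{sandwich} thus have
the same limit, which proves the first assertion. By \eqref{LpN} and
Stirling's formula, $(N\omega_N)^{1/N}N^{1-1/N}\mathcal C_{p,1}\to p$, and
the second assertion follows.
\end{proof}

\end{document}
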